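# A short martingale proof of the law of large numbers for activated random walk on villages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ráth, Richey and Salánki proved a law of large numbers for the odometer and the final configuration of activated random walk on villages. We give a short, self-contained proof of their theorem. It follows one number per village, a weighted difference between the numbers of empty houses and sleeping particles, whose drift can be computed exactly. An elementary second-moment bound then gives the theorem, with the optimal rate $n^{-1/2}$ in $L^2$.

## 1. Introduction

### The model

Let $V$ be a finite set of *villages*, each with $n$ *houses*. Let $P$ be an irreducible substochastic matrix on $V$ with at least one row sum less than $1$. Fix $\lambda,\nu\in[0,\infty)^V$ and $\sigma\in[0,1]^V$.

Particles are either active or sleeping. An active particle in village $x$ jumps at rate $1$. With probability $P_{x,y}$ it lands in a uniformly chosen house of village $y$, and with probability $1-\sum_yP_{x,y}$ it disappears. An active particle that is alone in a house of village $x$ falls asleep at rate $\lambda_x$. A sleeping particle does not move, and it wakes when another particle lands in its house.

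Initially, $\lfloor\sigma_xn\rfloor$ houses of village $x$ hold one sleeping particle each. Then $\lfloor\nu_xn\rfloor$ active particles are added to independent uniform houses of $x$. The process runs until no active particle remains. Set

$$
m^{(n)}_x=\frac1n\,\#\{\text{jumps made from village }x\},\qquad
s^{(n)}_x=\frac1n\,\#\{\text{particles asleep in village }x\text{ at the end}\}.
$$

Vectors are row vectors. Inequalities and absolute values of vectors are taken coordinatewise. Write

$$
p_x=\frac{\lambda_x}{1+\lambda_x},\qquad \beta(m)=\nu+mP .
$$

**Theorem.** *Suppose that $\sigma_x\le p_x$ for all $x\in V$. Then the system*

$$
s_x=\sigma_x+\beta(m)_x-m_x,\qquad x\in V, \tag{1}
$$

$$
s_x=\sigma_xe^{-\beta(m)_x}+p_x\bigl(1-e^{-\beta(m)_x}\bigr),\qquad x\in V, \tag{2}
$$

*has a unique solution $(s^*,m^*)\in[0,1]^V\times[0,\infty)^V$. There is a constant $C$, depending only on $P$ and $\nu$, such that for all $n\ge1$ and $x\in V$,*

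$$
\mathbb E\bigl[(m^{(n)}_x-m^*_x)^2\bigr]+\mathbb E\bigl[(s^{(n)}_x-s^*_x)^2\bigr]\le \frac Cn . \tag{3}
$$

*In particular, $(s^{(n)},m^{(n)})\to(s^*,m^*)$ in probability.*

### Previous work

The model and the theorem, apart from (3), are due to Ráth, Richey and Salánki [5, Theorem 3.1]. Theirs is the only previous proof I know of. They construct the process from three families of instruction stacks and show that the odometer is a fixed point of a random "single-loop" map. They prove that this map concentrates at each deterministic input, using a resampling argument and the inequalities of Hoeffding and McDiarmid. Two union bounds over possible odometers then transfer the estimate to the true, random odometer. A contraction in a Perron–Frobenius norm finishes the proof.

For the complete graph, the critical density $\lambda/(1+\lambda)$ was predicted in [2] and established by Járai, Mönch and Taggi [3]. Junge, Kaufman and Meisel [4] obtained finer results.

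### What is new

The contribution is a simpler proof. It follows the actual trajectory of the process, so it never has to consider hypothetical odometers. It uses no abelian property, random fixed-point map, resampling, exponential inequality or union bound. These are replaced by the two drift computations (5) and (6) and the second-moment bound in Lemma 3. No result about activated random walk is assumed.

The proof also gives (3), which is not in [5] and is uniform in $\lambda$ and $\sigma$.

Several ideas are borrowed:

- The fixed-point form of (1)–(2) is from [5].
- Up to a constant factor, the quantity $D$ below is the one used in [3, Section 3] to show that a chain on the complete graph stays near an equilibrium line. Our observation is that, once each jump is split into a take-off and a landing, its drift is exactly linear and acts only at landings. This produces equation (2).
- A similar splitting of jumps, through a "purgatory" vertex, is used together with the abelian property in [4, Section 2].
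- Computing a drift and bounding the noise in $L^2$ is the standard approach to fluid limits; see [1].

## 2. Proof of the theorem

From any starting point, the Markov chain with kernel $P$ is killed within $|V|$ steps with positive probability. So all row sums of $P^{|V|}$ are less than $1$, and

$$
G=\sum_{j\ge0}P^j=(I-P)^{-1}
$$

has finite, nonnegative entries.

### 2.1. The limiting equations

Eliminating $s$ from (1)–(2) gives $m=\phi(m)$, where

$$
\phi(m)_x=g_x\bigl(\beta(m)_x\bigr),\qquad g_x(b)=b-(p_x-\sigma_x)(1-e^{-b}).
$$

Conversely, if $m\ge0$ is a fixed point of $\phi$, then (2) defines a vector $s\in[0,1]^V$ that satisfies (1). The next lemma therefore gives existence and uniqueness.

**Lemma 1.** *The map $\phi$ has a unique fixed point $m^*\ge0$, and for every $m\ge0$,*

$$
|m-m^*|\le|m-\phi(m)|\,G. \tag{4}
$$

*Proof.* We have $g_x(0)=0$. Since $0\le p_x-\sigma_x\le1$, we also have $0\le g_x'\le1$ on $[0,\infty)$. Hence $\phi$ preserves order on $[0,\infty)^V$, and there it satisfies

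$$
0\le\phi(m)\le\nu+mP,\qquad |\phi(m)-\phi(m')|\le|m-m'|P .
$$

The iterates $0,\phi(0),\phi(\phi(0)),\dots$ are nondecreasing and bounded by $\nu G$, so they converge to a fixed point $m^*$.

For $u=|m-m^*|$, the triangle inequality gives $u(I-P)\le|m-\phi(m)|$. Multiplying on the right by the nonnegative matrix $G$ gives (4), which also implies uniqueness. ∎

### 2.2. The process in discrete steps

We observe the process at its transitions and split each jump into a take-off and a landing. In between, the particle waits in a queue, labelled with its destination village.

At step $0$, only the sleeping particles are in houses. The added particles are in the queue in some fixed order, with $\lfloor\nu_xn\rfloor$ of them bound for $x$. Each step follows one of two rules.

- **(a)** If the queue is nonempty, its first particle *lands* in a uniform house of its destination village and wakes any sleeper there.
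- **(b)** Otherwise, choose a transition with probability proportional to its rate. Each lone active particle in a village $y$ *falls asleep* at rate $\lambda_y$, and each active particle *takes off* at rate $1$. A particle taking off from $y$ leaves its house. It joins the queue with destination $x$ with probability $P_{y,x}$, and disappears with the remaining probability.

Let $\tau$ be the number of steps until the queue is empty and no active particle remains. After that, nothing changes. This is the original process with the same order of events, and jumps correspond to take-offs.

Let $\mathcal F_k$ be the $\sigma$-field generated by the first $k$ steps. It determines whether step $k+1$ is a landing and, if so, in which village.

**Lemma 2.** *We have $\mathbb E\tau\le Kn$, where $K$ depends only on $P$ and $\nu$.*

*Proof.* Let $T$ be the total number of take-offs. The villages visited by a given particle form an initial segment of a Markov chain with kernel $P$, which can be sampled in advance. So a particle starting in $y$ takes off at most $\sum_xG_{y,x}$ times in expectation, and

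$$
\mathbb ET\le n\sum_{x,y}(1+\nu_y)G_{y,x}.
$$

There are at most $T+n\sum_y\nu_y$ landings. The number of houses containing an active particle starts at $0$. It increases only at landings, by at most one, and it decreases by one at each sleep step. So there are no more sleep steps than landings, and $\tau\le3T+2n\sum_y\nu_y$. ∎

**Lemma 3.** *Let $(Z_k)$ be an adapted process with $Z_0=0$ and $|Z_{k+1}-Z_k|\le2\cdot\mathbf 1_{\{k<\tau\}}$. Suppose that $\mathbb E[Z_{k+1}\mid\mathcal F_k]=c_kZ_k$, where $c_k\in[0,1]$ is $\mathcal F_k$-measurable. Then $\mathbb E[Z_\tau^2]\le4Kn$.*

*Proof.* Expanding the square,

$$
\mathbb E[Z_{k+1}^2-Z_k^2\mid\mathcal F_k]
=2(c_k-1)Z_k^2+\mathbb E[(Z_{k+1}-Z_k)^2\mid\mathcal F_k]
\le4\cdot\mathbf 1_{\{k<\tau\}} .
$$

Taking expectations and summing gives $\mathbb E[Z_k^2]\le4\,\mathbb E\tau\le4Kn$ for all $k$. Since $Z_k\to Z_\tau$ almost surely, Fatou's lemma finishes the proof. ∎

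### 2.3. The key computation

Fix a village $x$ and put $q=1-1/n$, with the convention $0^0=1$. After $k$ steps, let $H_k$ be the number of empty houses in $x$, let $S_k$ be the number of sleeping particles in $x$, and let $A_k$ be the number of landings in $x$ so far. Define

$$
D_k=p_xH_k-(1-p_x)S_k .
$$

Suppose first that step $k+1$ is a landing in $x$. It fills an empty house with probability $H_k/n$ and wakes a sleeper with probability $S_k/n$. Otherwise it changes neither count. Thus

$$
\mathbb E[D_{k+1}-D_k\mid\mathcal F_k]=-p_x\frac{H_k}n+(1-p_x)\frac{S_k}n=-\frac{D_k}{n}. \tag{5}
$$

A landing in another village does not change $D$.

Suppose next that step $k+1$ follows rule (b). Let $L$ be the number of lone active particles in $x$, and let $R$ be the total rate of all transitions. With probability $L/R$, one of these $L$ particles takes off and leaves an empty house. With probability $\lambda_xL/R$, one of them falls asleep. No other transition changes $D$, because a take-off from a shared house leaves an active particle behind. Thus

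$$
\mathbb E[D_{k+1}-D_k\mid\mathcal F_k]=\frac LR\bigl(p_x-\lambda_x(1-p_x)\bigr)=0. \tag{6}
$$

Now set

$$
X_k=D_k-D_0\,q^{A_k}.
$$

By (5) and (6), $\mathbb E[X_{k+1}\mid\mathcal F_k]$ equals $qX_k$ if step $k+1$ is a landing in $x$, and equals $X_k$ otherwise. Also $X_0=0$. In one step, $D_k$ changes by at most $1$, and so does $D_0q^{A_k}$, since $|D_0|\le n$. Hence Lemma 3 applies to $X$.

We also need to count arrivals. Among the first $k$ steps, let $M_k(y)$ be the number of take-offs from $y$, and let $B_k$ be the number of take-offs with destination $x$. Set

$$
Y_k=B_k-\sum_yM_k(y)P_{y,x}.
$$

This changes only at take-offs. A take-off from $y$ changes it by $\mathbf 1\{\text{the destination is }x\}-P_{y,x}$, which has conditional mean zero. So $Y$ is a martingale started at $0$ with increments bounded by $1$, and Lemma 3 applies to it too. We conclude that

$$
\mathbb E[X_\tau^2]\le4Kn,\qquad \mathbb E[Y_\tau^2]\le4Kn. \tag{7}
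$$

### 2.4. The equations at time $\tau$

Write $U\approx W$ if $\mathbb E[(U-W)^2]\le C/n$ for all $n$, for some $C$ depending only on $P$ and $\nu$. This relation is transitive and is preserved by sums and by $1$-Lipschitz maps. By (7), $X_\tau/n\approx0$ and $Y_\tau/n\approx0$. Abbreviate $m=m^{(n)}$, $s=s^{(n)}$ and $a=A_\tau/n$.

At time $\tau$ the queue is empty, so $A_\tau=\lfloor\nu_xn\rfloor+B_\tau$. Therefore

$$
a=\frac{\lfloor\nu_xn\rfloor}n+(mP)_x+\frac{Y_\tau}n\approx\beta(m)_x .
$$

Counting the particles that enter and leave village $x$ gives the approximate form of (1):

$$
s_x=\frac{\lfloor\sigma_xn\rfloor}n+a-m_x\approx\sigma_x+\beta(m)_x-m_x. \tag{8}
$$

At times $k=0$ and $k=\tau$, every house is empty or holds a sleeper, so $D_k=p_xn-S_k$. This gives the approximate form of (2):

$$
p_x-s_x=\Bigl(p_x-\frac{\lfloor\sigma_xn\rfloor}n\Bigr)q^{na}+\frac{X_\tau}n
\approx(p_x-\sigma_x)e^{-a}
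\approx(p_x-\sigma_x)e^{-\beta(m)_x}. \tag{9}
$$

Here we used that $t\mapsto e^{-t}$ is $1$-Lipschitz on $[0,\infty)$, and that for every integer $j\ge0$,

$$
0\le e^{-j/n}-q^j\le je^{-(j-1)/n}\,(e^{-1/n}-q)\le\frac{je^{1-j/n}}{2n^2}\le\frac1{2n}.
$$

Adding (8) and (9) and rearranging gives $m_x\approx\phi(m)_x$. This holds for every village $x$, so (4) yields $m_x\approx m^*_x$ for every $x$. Hence $\beta(m)_x\approx\beta(m^*)_x$, and by (9) and (2),

$$
p_x-s_x\approx(p_x-\sigma_x)e^{-\beta(m^*)_x}=p_x-s^*_x .
$$

This proves (3). Convergence in probability follows from Chebyshev's inequality. ∎

## 3. Remarks

**The rate is optimal.** Take one village with $P=1/2$, $\lambda=\sigma=0$ and $\nu=1$. Then $m^*=2$, and $nm^{(n)}$ is a sum of $n$ independent geometric variables with mean $2$ and variance $2$. So $\mathbb E[(m^{(n)}-m^*)^2]=2/n$.

**Where subcriticality enters.** The hypothesis $\sigma\le p$ is needed only for Lemma 1. The approximate equations (8) and (9) hold for every $\sigma\in[0,1]^V$.
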